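# A short proof of the refined Cauchy identity for spin Hall–Littlewood functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov's refined Cauchy identity evaluates a weighted sum of products of two fully inhomogeneous spin Hall–Littlewood functions as a determinant of Izergin–Korepin type. We prove it in full generality, directly from the symmetrization formulas, with no vertex model and no Yang–Baxter equation. Removing the zero parts of a partition gives a recurrence for the sum. One residue computation shows that the determinant satisfies the same recurrence. The only evaluations we quote are those of the Cauchy and Vandermonde determinants. Petrov's second main theorem, an identity between two determinants, follows in a few more lines.

## 1. Introduction

### 1.1. The theorem

Fix $q\in(0,1)$ and complex parameters $s_x$ and $\xi_x\neq0$ for $x=0,1,2,\dots$. Put

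$$
a_x=s_x\xi_x,\qquad b_x=s_x/\xi_x,\qquad f(y,z)=\frac{y-qz}{y-z},\qquad (c;q)_m=\prod_{k=0}^{m-1}(1-cq^k),
$$

so that $a_xb_x=s_x^2$. Let $u=(u_1,\dots,u_N)$ and $v=(v_1,\dots,v_N)$, and write $\Delta(u)=\prod_{i<j}(u_i-u_j)$.

For an integer sequence $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$, let $|\lambda|$ be the sum of its parts and $m_r=m_r(\lambda)$ the number of parts equal to $r$. The spin Hall–Littlewood functions of Borodin and Petrov [B, BP] and their duals are

$$
\mathsf F_\lambda(u)=\sum_{\sigma\in \mathfrak S_N}\sigma\Biggl(\prod_{i<j}f(u_i,u_j)\prod_{i=1}^N\biggl(\frac{1-q}{1-a_{\lambda_i}u_i}\prod_{x=0}^{\lambda_i-1}\frac{\xi_x(u_i-b_x)}{1-a_xu_i}\biggr)\Biggr),
\tag{1}
$$

$$
\mathsf F^*_\lambda(v)=\prod_{r\ge0}\frac{(s_r^2;q)_{m_r}}{(q;q)_{m_r}}\sum_{\sigma\in \mathfrak S_N}\sigma\Biggl(\prod_{i<j}f(v_i,v_j)\prod_{i=1}^N\biggl(\frac{1-q}{1-b_{\lambda_i}v_i}\prod_{x=0}^{\lambda_i-1}\frac{\xi_x^{-1}(v_i-a_x)}{1-b_xv_i}\biggr)\Biggr).
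\tag{2}
$$

Here $\sigma$ permutes the variables and not the parts of $\lambda$. These are the formulas with which the theorem is stated in [P, §1.2], and we take them as definitions.

As in [P], we assume that no denominator in the statement vanishes. In particular, the $u_i$ are distinct and so are the $v_j$.

**Theorem 1** (Petrov [P, Theorem 1.1]). *Let $\gamma\ne0$. Suppose that, for some $\varepsilon\in(0,1)$,*

$$
|\rho_x(u_i,v_j)|\le1-\varepsilon\quad\text{for all }i,j,x,\qquad\text{where}\quad \rho_x(y,z)=\frac{(y-b_x)(z-a_x)}{(1-a_xy)(1-b_xz)}.
\tag{3}
$$

*Then the following series converges absolutely, and*

$$
\begin{aligned}
&\sum_{\lambda_1\ge\dots\ge\lambda_N\ge0}\frac{(\gamma q;q)_{m_0}(s_0^2/\gamma;q)_{m_0}}{(q;q)_{m_0}(s_0^2;q)_{m_0}}\,\mathsf F_\lambda(u)\,\mathsf F^*_\lambda(v)\\
&\quad=\prod_{i=1}^N\frac1{(1-a_0u_i)(1-b_0v_i)}\cdot\frac{\prod_{i,j=1}^N(1-qu_iv_j)}{\Delta(u)\Delta(v)}\\
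&\qquad\times\det\left[\frac{(1-\gamma)(q-s_0^2/\gamma)(1-u_iv_j)+(1-q)(1-a_0u_i)(1-b_0v_j)}{(1-u_iv_j)(1-qu_iv_j)}\right]_{i,j=1}^N .
\end{aligned}
\tag{4}
$$

Condition (3) is exactly the convergence condition of [P].

### 1.2. Previous work

The Hall–Littlewood case of (4) goes back to Kirillov and Noumi [KN] and Warnaar [W]. Wheeler and Zinn-Justin [WZ] proved that case with a lattice model. Cuenca [C] proved the degeneration for interpolation Hall–Littlewood polynomials. The homogeneous spin-$\frac12$ case with $\gamma=1$ is essentially an antisymmetrization identity of Cantini, Colomo and Pronko [CCP].

To my knowledge, the only earlier proof of the full theorem is Petrov's, which extends the method of [WZ]. It has four stages.

1. The functions (1) and (2) are identified with partition functions of the higher spin six vertex model. This is [BP, Theorem 4.14], which rests on the algebraic Bethe Ansatz.
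2. For $\gamma$ a power of $q$, the sum is realized as a partition function with extra paths in one column. A Yang–Baxter equation turns it into a decorated domain wall partition function. General $\gamma$ is reached by continuation.
3. Further Yang–Baxter equations and an analysis of lattice configurations give five properties that characterize this partition function.
4. The determinant is shown to have the same five properties. One of them is obtained from an explicit LU decomposition and contour integrals [P, Lemma 3.9].

### 1.3. What is new

The contribution of this paper is the proof, given in Sections 2 and 3. It derives Theorem 1 from a single finite identity, Proposition 2. That identity expands the determinant in (4) in ordinary Izergin–Korepin determinants, and it has a short direct proof.

Stages 1–3 are replaced by a regrouping of the terms of (1) and a contraction argument. All symmetries are visible in the formulas, and $\gamma$ is arbitrary from the start. From stage 4 we keep the degree count and the residue computation, but the LU decomposition is replaced by the determinant of a bidiagonal matrix.

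We use no lemma of [P], no special case of (4), and no other summation or orthogonality theorem for the functions $\mathsf F_\lambda$. Convergence is proved from (3) alone, with no further assumption on the sequences $s_x$ and $\xi_x$.

Several ideas come from earlier work. The residue recursion (8) is that of Korepin and Izergin [K, I]. Fixing a constant by evaluation at a geometric progression is done in [P], following [WZ]. The plan of deriving a recurrence for the sum and checking it on the closed form by interpolation appears in [CCP, Appendix A]. Fischer and Gangl [FG] use the same plan for two Littlewood identities for $\mathsf F_\lambda$, as formal series with eventually constant $s_x$. They also settle the case $\gamma=1$ first, as we do.

## 2. A finite identity

In this section $a,b,\gamma$ are free parameters, and all identities are identities of rational functions. For a polynomial $g(y,z)$, set

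$$
D_g(u;v)=\frac{\prod_{i,j=1}^N(1-qu_iv_j)}{\Delta(u)\Delta(v)}\,\det\left[\frac{g(u_i,v_j)}{(1-u_iv_j)(1-qu_iv_j)}\right]_{i,j=1}^N,
$$

with $D_g=1$ when $N=0$. This function is symmetric in $u$ and in $v$. We need two cases, $K=D_{1-q}$ and $Z=D_p$, where

$$
p(y,z)=(1-\gamma)(q-ab/\gamma)(1-yz)+(1-q)(1-ay)(1-bz).
$$

Thus $K$ is the Izergin–Korepin determinant, and it does not involve $a,b,\gamma$. The right side of (4) is $Z/\prod_i(1-au_i)(1-bv_i)$ at $(a,b)=(a_0,b_0)$. For $\gamma=1$ this quotient equals $K$.

Partial fractions in $z$ give

$$
\frac{p(y,z)}{(1-yz)(1-qyz)}=\frac{\alpha(y)}{1-yz}+\frac{\beta(y)}{1-qyz},
\tag{5}
$$

where

$$
\alpha(y)=(1-ay)\Bigl(1-\frac by\Bigr),\qquad \beta(y)=\Bigl(1-\frac{ay}{\gamma}\Bigr)\Bigl(\frac by-\gamma q\Bigr).
$$

We also recall Cauchy's determinant [M, I.4]:

$$
\det\left[\frac1{1-t_iv_j}\right]_{i,j=1}^N=\frac{\Delta(t)\Delta(v)}{\prod_{i,j=1}^N(1-t_iv_j)}.
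\tag{6}
$$

For $I\subseteq[N]=\{1,\dots,N\}$, write $u_I=(u_i)_{i\in I}$. Put

$$
A_I(u;b)=\prod_{i\in I}(u_i-b)\prod_{i\in I,\ j\in[N]\setminus I}f(u_i,u_j),\qquad\quad w_m=(\gamma q;q)_m\,(ab/\gamma;q)_m .
$$

**Proposition 2.** *For every $N\ge0$,*

$$
Z(u;v)=\sum_{\substack{I,J\subseteq[N]\\ |I|=|J|}}w_{N-|I|}\;A_I(u;b)\,A_J(v;a)\,K(u_I;v_J).
\tag{7}
$$

*Proof.* We use induction on $N$. For $N=0$ both sides equal $1$. Let $N\ge1$, and let $H$ be the left side minus the right side. It is symmetric in $u$ and in $v$. Take $v,a,b,\gamma$ generic. We show that $H$ does not depend on $u$, and then evaluate it at one point.

*Step 1: the possible poles.* The denominators $1-qu_iv_j$ in $D_g$ cancel against its prefactor. Hence $H\cdot\Delta(u)\prod_{i,j}(1-u_iv_j)$ is a polynomial in $u$. It is antisymmetric, so it is divisible by $\Delta(u)$. As a function of $u_N$, therefore, $H$ has at most simple poles at $1/v_1,\dots,1/v_N$ and no other finite poles.

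As $u_N\to\infty$, the prefactor of $D_g$ is $O(u_N)$. The last row of its matrix is $O(u_N^{-1})$ for $Z$ and $O(u_N^{-2})$ for $K$. So $Z=O(1)$. If $N\in I$, then $K(u_I;v_J)=O(u_N^{-1})$ and $A_I(u;b)=O(u_N)$. If $N\notin I$, both are $O(1)$. Thus $H$ is bounded as $u_N\to\infty$.

*Step 2: the residues vanish.* Let $u'$ and $v'$ be $u$ and $v$ without their last entries. Write $\mathcal R\,G$ for the value of $(1-u_Nv_N)\,G$ at $u_N=1/v_N$. Only the $(N,N)$ entry of the matrix in $D_g$ has a pole there. Moreover, when $u_Nv_N=1$,

$$
\frac{(1-qu_iv_N)(1-qu_Nv_i)}{(u_i-u_N)(v_i-v_N)}=f(u_N,u_i)\,f(v_N,v_i).
$$

Hence, at $u_N=1/v_N$,

$$
\mathcal R\,D_g(u;v)=g(u_N,v_N)\,\Phi\,D_g(u';v'),\qquad \Phi=\prod_{i<N}f(u_N,u_i)f(v_N,v_i).
\tag{8}
$$

On the right side of (7), only terms with $I=I'\sqcup\{N\}$ and $J=J'\sqcup\{N\}$ can have this pole. For such a term,

$$
A_I(u;b)=A_{I'}(u';b)\,(u_N-b)\prod_{i\in[N]\setminus I}f(u_N,u_i),
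$$

and similarly for $A_J(v;a)$. Formula (8), applied to $K(u_I;v_J)$, supplies the remaining factors of $\Phi$, namely $f(u_N,u_i)$ for $i\in I'$ and $f(v_N,v_j)$ for $j\in J'$. Also $N-|I|=(N-1)-|I'|$. So $\mathcal R$ sends the $(I,J)$ term to the $(I',J')$ term of the sum for $(u';v')$, multiplied by

$$
(1-q)(u_N-b)(v_N-a)\,\Phi=(1-q)(1-bv_N)(1-au_N)\,\Phi=p(u_N,v_N)\,\Phi .
$$

By (8), $\mathcal R\,Z(u;v)$ is $Z(u';v')$ multiplied by the same factor. The induction hypothesis now gives $\mathcal R\,H=0$.

By symmetry in $v$, the function $H$ has no pole at any of the points $u_N=1/v_j$. By Step 1 it is independent of $u_N$. By symmetry in $u$, it is independent of all the $u_i$.

*Step 3: one evaluation.* Set $u_i=bq^{i-1}$ for all $i$. Suppose $I\ne\varnothing$, and let $i=\min I$. If $i=1$, then $A_I(u;b)$ contains the factor $u_1-b=0$. Otherwise it contains the factor $f(u_i,u_{i-1})=0$. So only $I=J=\varnothing$ contributes, and the right side of (7) equals $w_N$.

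For the left side, let $C_i$ be the row vector with entries $1/(1-bq^iv_j)$, $1\le j\le N$. By (5), row $i$ of the matrix in $Z$ is

$$
\alpha(u_i)\,C_{i-1}+\beta(u_i)\,C_i,
$$

and $\alpha(u_1)=\alpha(b)=0$. This matrix is therefore a lower bidiagonal matrix with diagonal entries $\beta(u_i)$, times the Cauchy matrix $[1/(1-qu_iv_j)]$. By (6) and $\Delta(qu)=q^{\binom N2}\Delta(u)$,

$$
Z=\prod_{i=1}^Nq^{i-1}\beta(bq^{i-1})=\prod_{i=1}^N\Bigl(1-\frac{ab}{\gamma}q^{i-1}\Bigr)(1-\gamma q^i)=w_N .
$$

Thus $H=0$. $\square$

## 3. Proof of Theorem 1

A superscript $(x)$ means that the parameters $(s_r,\xi_r)_{r\ge0}$ are replaced by $(s_{x+r},\xi_{x+r})_{r\ge0}$. Put

$$
S_x(u;v)=\sum_{\lambda_1\ge\dots\ge\lambda_N\ge0}\mathsf F^{(x)}_\lambda(u)\,\mathsf F^{*(x)}_\lambda(v),
$$

with $S_x=1$ when $N=0$. This is the left side of (4) with shifted parameters and $\gamma=1$. Condition (3) is preserved by shifts, and it is inherited by every pair $(u_I;v_J)$ with $|I|=|J|$.

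### 3.1. Convergence

**Lemma 3.** *There is a constant $C$, independent of $x$ and $\lambda$, such that*

$$
\bigl|\mathsf F^{(x)}_\lambda(u)\,\mathsf F^{*(x)}_\lambda(v)\bigr|\le C(1-\varepsilon)^{|\lambda|}.
$$

*Consequently the series in (4) and all the series $S_x(u;v)$ converge absolutely, and $S_x(u;v)$ is bounded in $x$.*

*Proof.* Multiply out (1) and (2). The explicit powers of the $\xi$'s cancel. Distribute the $m_r$ factors of $(s_{x+r}^2;q)_{m_r}$ among the $m_r$ parts equal to $r$. Up to a coefficient that takes finitely many values, each of the $(N!)^2$ terms is then a product over $i=1,\dots,N$ of expressions

$$
\frac{1-q^ka_nb_n}{(1-a_ny)(1-b_nz)}\prod_{r=x}^{n-1}\rho_r(y,z),\qquad n=x+\lambda_i .
$$

Here $0\le k<N$, $y$ is an entry of $u$, and $z$ is an entry of $v$. By (3), it suffices to bound the first fraction uniformly in $n$.

We have

$$
1-\rho_n(y,z)=(1-yz)\,\frac{1-a_nb_n}{(1-a_ny)(1-b_nz)},\qquad \varepsilon\le|1-\rho_n(y,z)|\le2 .
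$$

This settles $k=0$, and hence $N=1$. If $N\ge2$, choose another entry $y'\ne y$ of $u$. The ratio

$$
\frac{1-\rho_n(y,z)}{1-\rho_n(y',z)}=\frac{1-yz}{1-y'z}\left(1+(y-y')\frac{a_n}{1-a_ny}\right)
$$

is bounded in $n$. So $a_n/(1-a_ny)$ is bounded, and so is $1/(1-a_ny)=1+ya_n/(1-a_ny)$. In the same way, $b_n/(1-b_nz)$ and $1/(1-b_nz)$ are bounded. This bounds the first fraction for every $k$.

The convergence statements follow because the weight in (4) takes at most $N+1$ values. $\square$

### 3.2. Removing the zero parts

We need the classical identity [M, III.1]

$$
\sum_{\sigma\in\mathfrak S_m}\sigma\Bigl(\prod_{i<j}f(t_i,t_j)\Bigr)=\frac{(q;q)_m}{(1-q)^m}.
\tag{9}
$$

To see it, note that the left side is an antisymmetric polynomial of degree $\binom m2$ divided by $\Delta(t)$, so it is constant. At $t_i=q^{i-1}$ we have $f(t_{i+1},t_i)=0$. Only the identity permutation survives, and its contribution telescopes to the right side.

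Write $\lambda=(\mu_1+1,\dots,\mu_k+1,0^m)$, where $k+m=N$ and $\mu_1\ge\dots\ge\mu_k\ge0$. Group the terms of (1) by the set $I=\{\sigma(1),\dots,\sigma(k)\}$. The factors $f(u_i,u_j)$ with $i\in I$ and $j\notin I$ are common to the whole group. So are the factors involving $a_0$, $b_0$ and $\xi_0$.

After these are taken out, the sum over orderings of $I$ is $\mathsf F^{(1)}_\mu(u_I)$. The sum over orderings of the complement, including its $m$ factors $1-q$, is $(q;q)_m$ by (9). The same argument applies to (2). We obtain

$$
\begin{aligned}
\mathsf F_\lambda(u)&=\frac{\xi_0^{k}\,(q;q)_m}{\prod_{i=1}^N(1-a_0u_i)}\sum_{|I|=k}A_I(u;b_0)\,\mathsf F^{(1)}_\mu(u_I),\\
\mathsf F^*_\lambda(v)&=\frac{\xi_0^{-k}\,(s_0^2;q)_m}{\prod_{i=1}^N(1-b_0v_i)}\sum_{|J|=k}A_J(v;a_0)\,\mathsf F^{*(1)}_\mu(v_J).
\end{aligned}
$$

In the product of these two formulas, $(q;q)_m(s_0^2;q)_m$ cancels the denominator of the weight in (4). The numerator of that weight is $w_m$, taken at $(a,b)=(a_0,b_0)$. Summing over $k$ and $\mu$, as Lemma 3 allows, gives

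$$
\text{left side of (4)}=\frac{\sum_{|I|=|J|}w_{N-|I|}\,A_I(u;b_0)\,A_J(v;a_0)\,S_1(u_I;v_J)}{\prod_{i=1}^N(1-a_0u_i)(1-b_0v_i)} .
\tag{10}
$$

### 3.3. Conclusion

By Proposition 2, the right side of (4) is given by the same expression (10), with $K$ in place of $S_1$. It therefore suffices to prove that

$$
S_x(u;v)=K(u;v)\qquad\text{for all }x\ge0,
\tag{11}
$$

for tuples of every length $N$ that satisfy our hypotheses.

We use induction on $N$. For $N=0$ both sides equal $1$. Let $N\ge1$ and put $E_x=S_x(u;v)-K(u;v)$.

With $\gamma=1$ and the parameters shifted by $x$, the two sides of (4) are $S_x(u;v)$ and $K(u;v)$. Expand the first by (10) and the second by (7), and subtract. All terms with $|I|<N$ cancel by the induction hypothesis. The remaining term, $I=J=[N]$, gives

$$
E_x=E_{x+1}\prod_{i=1}^N\rho_x(u_i,v_i).
$$

By (3), it follows that $\sup_x|E_x|\le(1-\varepsilon)^N\sup_x|E_x|$. This supremum is finite by Lemma 3, so it is zero. This proves (11) and Theorem 1. $\blacksquare$

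## 4. Petrov's second theorem

This section is not needed for Theorem 1. The second main result of [P] gives another formula for $Z$. It is proved there by a second interpolation argument, which uses a tridiagonal determinant related to the $q$-Krawtchouk polynomials.

Given (5), the result is a change of basis in the polynomials of degree less than $N$. For the ordinary Izergin–Korepin determinant, the role of the Lagrange and monomial bases is explained in [MPT].

**Theorem 4** (Petrov [P, Theorem 1.2]). *With the notation of Section 2,*

$$
\Delta(u)\,Z(u;v)=\det\left[u_i^{N-k}\biggl(\alpha(u_i)\prod_{l=1}^N\frac{1-qu_iv_l}{1-u_iv_l}+q^{N-k}\beta(u_i)\biggr)\right]_{i,k=1}^N .
$$

At $a=s_0\xi_0$ and $b=s_0/\xi_0$, this matrix is the transpose of the one in [P].

*Proof.* Let $P(t)=\prod_l(1-tv_l)$. Define an $N\times N$ matrix $M$, depending only on $v$, by

$$
\frac{P(t)}{1-tv_j}=\sum_{k=1}^Nt^{N-k}M_{kj}.
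$$

Put $t=t_1,\dots,t_N$ and take determinants. By (6) and $\det[t_i^{N-k}]=\Delta(t)$, we get $\det M=\Delta(v)$. By (5),

$$
P(qu_i)\,\frac{p(u_i,v_j)}{(1-u_iv_j)(1-qu_iv_j)}=\sum_{k=1}^Nu_i^{N-k}\biggl(\alpha(u_i)\frac{P(qu_i)}{P(u_i)}+q^{N-k}\beta(u_i)\biggr)M_{kj}.
$$

Take determinants and divide by $\Delta(v)$. $\square$
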